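\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}_s(\lambda,\Lambda;1)}
\newcommand{\qe}{q_{\mathrm{ell}}}
\newcommand{\qp}{q_{\mathrm{par}}}
\newcommand{\ul}[1]{[\![#1]\!]}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tail}{Tail}

\begin{document}

\title{Maximal $L^q$-regularity for nonlocal Hamilton--Jacobi equations}
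\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the nonlocal version of a conjecture of P.-L.~Lions on maximal $L^q$-regularity for Hamilton--Jacobi equations, both stationary and parabolic. The diffusion is an integro-differential operator of order $2s\in(1,2)$, the gradient term has arbitrary power growth $\gamma>1$, and $q>1$ is any exponent above the scaling threshold, which cannot be lowered. For stationary equations the estimate is linear, and it follows from a pointwise bound of $|\nabla u|^\gamma$ by a maximal function of the data. The main tool is an interior gradient estimate, uniform in the viscosity, which we obtain from the nonlocal Bernstein technique of Ros-Oton, Torres-Latorre, and Weidner.
\end{abstract}

\maketitle

\section{Introduction}

This article deals with a priori estimates for the Hamilton--Jacobi equations
\begin{align}
Lu+|\nabla u|^\gamma&=f,\label{eq:E}\\
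\partial_tu+Lu+|\nabla u|^\gamma&=f,\label{eq:P}
\end{align}
where $\gamma>1$, the function $f$ is only controlled in $L^q$, and
\[
Lu(x)=\mathrm{p.v.}\int_{\R^n}\big(u(x)-u(y)\big)K(x-y)\,dy .
\]
The kernel $K\in C^1(\R^n\setminus\{0\})$ is even and satisfies
\begin{equation}\label{eq:K}
\lambda|y|^{-n-2s}\le K(y)\le\Lambda|y|^{-n-2s},\qquad |\nabla K(y)|\le\Lambda|y|^{-1}K(y).
\end{equation}
As in \cite{RTW25}, we then write $L\in\LL$. The model case is $L=(-\Delta)^s$. We assume throughout that $s\in(\frac12,1)$, so that the diffusion has higher order than the gradient.

Set $\gamma'=\frac{\gamma}{\gamma-1}$ and $\beta=\frac{2s-1}{\gamma-1}$, and note that $\beta\gamma=\beta+2s-1=(2s-1)\gamma'$. The rescaling
\begin{equation}\label{eq:scaling}
u_r(x,t)=r^{\beta-1}u(x_0+rx,t_0+r^{2s}t),\qquad f_r(x,t)=r^{\beta\gamma}f(x_0+rx,t_0+r^{2s}t)
\end{equation}
preserves both classes of equations. It leaves the $L^q$-norm of $f$ unchanged when $q$ equals
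\[
\qe=\frac{n}{(2s-1)\gamma'}\quad\text{for \eqref{eq:E}},\qquad\qquad \qp=\frac{n+2s}{(2s-1)\gamma'}\quad\text{for \eqref{eq:P}}.
\]
By a solution we mean a distributional solution with $|\nabla u|^\gamma$ locally in $L^q$; see Definition~\ref{def:sol}.

\subsection{Stationary equations}

For $L=-\Delta$ and periodic solutions, Lions conjectured that a bound for $f$ in $L^q$ implies a bound for both $\Delta u$ and $|\nabla u|^\gamma$ in $L^q$, provided that $q>n/\gamma'$. Neither smallness nor a sign of $f$ is assumed. The conjecture was proved by Cirant and Goffi \cite{CG21a} for $q>2$, by refining the integral Bernstein method of \cite{Lio85}. Local estimates were then obtained by blow-up in \cite{CV22,CKWZ25}. We refer to \cite{Gof24,Kon26} for the endpoint exponent, and to \cite{Gof26} for a quantitative estimate with $n=q=2$.

A main motivation comes from mean field games with local coupling, where $f$ is a function of the density of the players and is a priori only integrable. The same difficulty arises when the players follow a jump process; see \cite{CCDNV19,CG19} for such models. However, the nonlocal theory is much less complete. H\"older and Lipschitz estimates are available for bounded or more regular data \cite{BKLT15,BLT17,BST26,CLLT26}, and existence results for the Dirichlet problem with $L^q$ data can be found in \cite{AP18}. To our knowledge, Lions' problem for \eqref{eq:E} in the full range $\gamma>1$, $q>\qe$ was open even for $L=(-\Delta)^s$. The method of \cite{CG21a} rests on an energy estimate for $\nabla u$. Here such an estimate would involve $s$ derivatives of $\nabla u$, whereas $f\in L^q$ provides only $2s-1<s$ of them.

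Our first result solves this problem, with a linear dependence on the data.

\begin{theorem}\label{thm:ell}
Let $s\in(\frac12,1)$, $L\in\LL$, $\gamma>1$, and $\max\{1,\qe\}<q<\infty$. Let $\Omega=\T^n$ or $\Omega=\R^n$, and let $u$ be a solution to \eqref{eq:E} in $\Omega$. Then
\[
\|Lu\|_{L^q(\Omega)}+\big\||\nabla u|^\gamma\big\|_{L^q(\Omega)}\le C\|f\|_{L^q(\Omega)},
\]
with $C=C(n,s,\lambda,\Lambda,\gamma,q)$.
\end{theorem}

We deduce it from an estimate which is both local and pointwise.

\begin{theorem}[Pointwise estimate]\label{thm:pointwise}
Let $s,L,\gamma,q$ be as in Theorem~\ref{thm:ell}, and let $u$ be a solution to \eqref{eq:E} in an open set $\Omega\subset\R^n$. Then, for a.e.\ $x\in\Omega$ and every ball $B_R(x)\Subset\Omega$,
\begin{equation}\label{eq:pointwise}
|\nabla u(x)|^\gamma\le C\bigg[\sup_{0<\rho\le R}\Big(\fint_{B_\rho(x)}|f|^q\Big)^{1/q}+R^{-(2s-1)\gamma'}+\int_{\R^n}\frac{|u(y)|\,dy}{(R+|x-y|)^{n+2s}}\bigg],
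\end{equation}
with $C=C(n,s,\lambda,\Lambda,\gamma,q)$.
\end{theorem}

Letting $R\to\infty$, we see in particular that entire solutions with $f=0$ are constant. This requires no growth condition beyond the one needed to define $Lu$; see \cite{BQT25} for earlier Liouville theorems, proved by the Ishii--Lions method.

\subsection{Parabolic equations}

For $L=-\Delta$, the range $q>(n+2)/\gamma'$ was reached by Cirant and Goffi \cite{CG21b} for subquadratic Hamiltonians, and by Cirant \cite{Cir25} for superquadratic ones; see \cite{KZ26} for the endpoint. The closest nonlocal result is due to Goffi \cite{Gof21}, who treats $L=(-\Delta)^s$ on the torus by the adjoint method. His estimate reaches the scaling exponent for $\gamma<2s$, but needs more integrability of $f$ when $\gamma>2s$.

We reach the scaling exponent for every $\gamma>1$. Initial data are measured in the trace norm of the linear equation,
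\[
\|u_0\|_{X_q}=\|u_0\|_{L^q(\T^n)}+\|Le^{-tL}u_0\|_{L^q(\T^n\times(0,1))}.
\]

\begin{theorem}\label{thm:par}
Let $s\in(\frac12,1)$, $L\in\LL$, $\gamma>1$, and $\max\{1,\qp\}<q<\infty$. Let $u\in C([0,1];L^1(\T^n))$ be a solution to \eqref{eq:P} in $D=\T^n\times(0,1)$. Then
\[
\|\partial_tu\|_{L^q(D)}+\|Lu\|_{L^q(D)}+\big\||\nabla u|^\gamma\big\|_{L^q(D)}\le C\big(1+\|f\|_{L^q(D)}+\|u(0)\|_{X_q}\big)^\theta,
\]
where $C$ and $\theta$ depend only on $n,s,\lambda,\Lambda,\gamma,q$.
\end{theorem}

Again, this comes from an interior estimate. We write $Q_r(x,t)=B_r(x)\times(t-r^{2s},t]$, $Q_r=Q_r(0,0)$, and $\|w\|_{L^1_s}=\int_{\R^n}|w(y)|(1+|y|)^{-n-2s}dy$.

\begin{theorem}[Interior estimates]\label{thm:par-int}
Let $s,L,\gamma,q$ be as in Theorem~\ref{thm:par}. There are $C$ and $\theta$, depending only on $n,s,\lambda,\Lambda,\gamma,q$, with the following properties.
\begin{itemize}
\item[(i)] Every solution to \eqref{eq:P} in $Q_1$ satisfies
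\[
\|\nabla u\|_{L^{\gamma q}(Q_{1/2})}\le C\big(1+\|f\|_{L^q(Q_1)}+\|u\|_{L^\infty((-1,0);L^1_s)}\big)^\theta .
\]
\item[(ii)] Every solution to \eqref{eq:P} in $\T^n\times(-1,0)$ satisfies
\[
\|\nabla u\|_{L^{\gamma q}(\T^n\times(-1/2,0))}\le C\big(1+\|f\|_{L^q(\T^n\times(-1,0))}\big)^\theta .
\]
\end{itemize}
\end{theorem}

\subsubsection*{Optimality}

Neither threshold can be lowered, and the parabolic estimate cannot be linear.

\begin{proposition}\label{prop:sharp}
Let $s\in(\frac12,1)$, $L\in\LL$, and $\gamma>1$.
\begin{itemize}
\item[(i)] If $L=(-\Delta)^s$ and $q=\qe>1$, there are smooth solutions to \eqref{eq:E} in $\T^n$ for which $\|f\|_{L^q}$ stays bounded and $\|\nabla u\|_{L^{\gamma q}}\to\infty$.
\item[(ii)] If $1<q<\qp$, the same is true for \eqref{eq:P} in $\T^n\times(0,1)$, with $u(0)=0$.
\item[(iii)] There is no $q\in(1,\infty)$ for which Theorem~\ref{thm:par} holds with $\theta=1$.
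\end{itemize}
\end{proposition}

We do not decide the endpoint $q=\qp$.

\subsection{Bernstein technique for Hamilton--Jacobi equations}

Where the gradient is large, \eqref{eq:P} is a rescaled equation with small viscosity, and the linear theory gives no uniform information. What we need is an interior gradient bound that survives this degeneration.

For second order equations such bounds come from the Bernstein method; see \cite{Lio85,SZ06}. For nonlocal equations, global Lipschitz bounds were obtained in \cite{BLT17} by a weak Bernstein method. To localize, one has to control the interaction between the cutoff function and the operator. This problem was raised by Cabr\'e, Dipierro, and Valdinoci \cite{CDV22} and solved by Ros-Oton, Torres-Latorre, and Weidner \cite{RTW25}, who split the kernel at the scale of the cutoff and use an interpolation inequality to prove
\begin{equation}\label{eq:key}
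L\big(\eta^2(\partial_ew)^2+\sigma w^2\big)\le2\eta^2\,\partial_ew\,L(\partial_ew)+2\sigma wLw .
\end{equation}
They apply it to semiconvexity for Bellman equations and obstacle problems. For us, the important point is that \eqref{eq:key} has no remainder and holds for $\nu L$ with the same $\sigma$, for every $\nu>0$. Together with the superlinearity of the Hamiltonian, it gives the following.

\begin{theorem}[Gradient estimate]\label{thm:bernstein}
Let $L\in\LL$, $\gamma>1$, and $\nu\in(0,1]$. Let $H\in C^\infty(\R^n)$ satisfy, for some $A\ge1$,
\begin{equation}\label{eq:H}
|H(\xi)|+|\xi||\nabla H(\xi)|\le A(1+|\xi|^\gamma),\qquad \xi\cdot\nabla H(\xi)-H(\xi)\ge A^{-1}|\xi|^\gamma-A .
\end{equation}
Let $h\in C^\infty(\R^n\times[-1,0])$ be bounded and solve $\partial_th+\nu Lh+H(\nabla h)=0$ in $B_1\times(-1,0]$. Then
\[
\sup_{B_{1/2}\times[-1/2,0]}|\nabla h|\le C\Big(1+\sup_{B_2\times[-1,0]}|h|+\sup_{-1\le t\le0}\|h(t)\|_{L^1_s}\Big),
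\]
where $C=C(n,s,\lambda,\Lambda,\gamma,A)$ does not depend on $\nu$.
\end{theorem}

\subsubsection*{From gradient bounds to maximal regularity}

Iterating Theorem~\ref{thm:bernstein} a bounded number of times, we obtain a quantitative Liouville theorem for equations with small bounded right-hand side (Proposition~\ref{prop:liouville}). Next, suppose that $\nabla u$ is small in a scale-invariant norm on all cylinders of some tiny radius $r$. At that scale we subtract from $u$ a corrector, which replaces $f$ by a small bounded function. The Liouville theorem then shows that the smallness persists at radius $2r$ (Proposition~\ref{prop:double}). In this way one passes from infinitesimal radii to a radius that depends only on the data.

The link between Liouville theorems and maximal regularity is due to \cite{CV22,Cir25}, where it is established by compactness. Our induction on the radius plays the role of the continuity argument on level sets in \cite{CG21a}.

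\subsection{Outline}

Section~\ref{sec:prelim} collects notation and some standard tools. In Section~\ref{sec:bernstein} we prove Theorem~\ref{thm:bernstein} and the quantitative Liouville theorem. Theorems~\ref{thm:par} and~\ref{thm:par-int} are proved in Section~\ref{sec:par}, and Theorems~\ref{thm:ell} and~\ref{thm:pointwise} in Section~\ref{sec:ell}. Section~\ref{sec:sharp} contains the counterexamples. A kernel computation is left to the Appendix.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, constants $C,c>0$ depend only on $n,s,\lambda,\Lambda,\gamma,q$. The class $\LL$ is invariant under $K\mapsto r^{n+2s}K(r\,\cdot)$, and we keep the name $L$ for rescaled operators. Functions on $\T^n$ are identified with $\Z^n$-periodic functions. We set $p=\gamma q$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.

\begin{definition}\label{def:sol}
Let $\Omega\subset\R^n$ be open and let $I$ be a bounded interval. A function $u\in L^\infty(I;L^1_s)$ is a \emph{solution} to \eqref{eq:P} in $\Omega\times I$ if $f$ and $|\nabla u|^\gamma$ belong to $L^q(\Omega'\times I)$ for all $\Omega'\Subset\Omega$, and
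\[
\iint u\,(-\partial_t\varphi+L\varphi)=\iint(f-|\nabla u|^\gamma)\varphi
\]
for all smooth $\varphi$ with compact support in the interior of $\Omega\times I$. Solutions to \eqref{eq:E} are solutions that do not depend on time.
\end{definition}

Some qualitative integrability of $\nabla u$ is necessary, as the singular function in \eqref{eq:singular} shows.

We treat both equations together. In the \emph{parabolic case} we set $N=n+2s$. In the \emph{stationary case} all functions are independent of time, and we set $N=n$. In both cases our assumption on $q$ reads $q>1$ and
\begin{equation}\label{eq:subcritical}
\frac Nq<\beta\gamma,\qquad\text{or equivalently}\qquad \frac1q-\frac1p=\frac{\gamma-1}{p}<\frac{2s-1}{N}.
\end{equation}
We use averaged and uniformly local norms,
\[
\|w\|_{a,D}=\Big(\fint_D|w|^a\Big)^{1/a},\qquad \ul{w}_a=\sup_{z\in\R^{n+1}}\|w\|_{a,Q_1(z)},
\]
and the following tail, which ignores additive constants:
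\[
\Tail(w;x,\rho)=\inf_{c\in\R}\int_{\R^n}\frac{|w(y)-c|}{(\rho+|x-y|)^{n+2s}}\,dy .
\]
Clearly $\Tail(w;x,\rho)\le C\Tail(w;x',\rho')$ whenever $\rho'+|x-x'|\le16\rho$.

\begin{lemma}\label{lem:tail}
For $J\ge0$ and $w\in L^1_s\cap W^{1,1}(B_{2^J\rho}(x))$,
\[
\Tail(w;x,\rho)\le C\sum_{j=0}^J(2^j\rho)^{1-2s}\fint_{B_{2^j\rho}(x)}|\nabla w|+C\Tail(w;x,2^J\rho).
\]
\end{lemma}

\begin{proof}
Assume $x=0$ and $\rho=1$. Let $c_0=\fint_{B_1}w$ and $D_j=2^j\fint_{B_{2^j}}|\nabla w|$. By Poincar\'e's inequality and telescoping, $\fint_{B_{2^j}}|w-c_0|\le C\sum_{i\le j}D_i$. Hence the integral of $|w-c_0|(1+|y|)^{-n-2s}$ over $B_{2^J}$ is at most $C\sum_{j\le J}2^{-2sj}D_j$. For any $c$, the integral over the complement is at most
\[
C\int_{\R^n}\frac{|w-c|}{(2^J+|y|)^{n+2s}}\,dy+C2^{-2sJ}|c-c_0|,
\]
and $|c-c_0|\le\fint_{B_{2^J}}|w-c|+\fint_{B_{2^J}}|w-c_0|$.
\end{proof}

The heat kernel $P_t$ of $L$ is a probability density, and
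\begin{equation}\label{eq:heat}
|D^kP_t(x)|\le C\,t^{1-\frac k{2s}}\big(t^{\frac1{2s}}+|x|\big)^{-n-2s}\qquad\text{for }t>0,\ k=0,1,2 .
\end{equation}
See \cite{CK03} for $k=0$ and \cite{CZ16} for $k=1$. The case $k=2$ follows from $\partial_{ij}P_t=\partial_iP_{t/2}*\partial_jP_{t/2}$. Truncating $P_t$, we obtain a compactly supported parametrix. The computation is in the Appendix.

\begin{lemma}\label{lem:parametrix}
There are a function $G\ge0$, with compact support in $B_1\times[0,1)$, and a function $S$, supported in $\R^n\times[0,1)$, such that $(\partial_t+L)G=\delta_0-S$ in $\R^{n+1}$ and
\[
\int_{\R^n}G(x,t)\,dx\le1,\qquad|\nabla G|\le C\big(t^{\frac1{2s}}+|x|\big)^{-n-1},\qquad|S|+|\nabla S|\le C\langle x\rangle^{-n-2s}.
\]
\end{lemma}

Convolutions with $G$ and $S$ are taken in space and time.

\begin{lemma}\label{lem:linear}
\textup{(i)} If $1\le a\le b\le\infty$ and $\frac1a-\frac1b<\frac{2s-1}N$, then $\|\nabla G*g\|_{b,Q_1(z)}\le C_{a,b}\|g\|_{a,Q_2(z)}$.

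\textup{(ii)} Let $w\in L^\infty(I;L^1_s)$ satisfy $(\partial_t+L)w=g\in L^1(\Omega\times I)$ in distributions in $\Omega\times I$. Then, for a.e.\ $z=(x,t)$ with $Q_1(z)\subset\Omega\times I$,
\begin{equation}\label{eq:rep}
w=G*g+S*w,\qquad\nabla w=\nabla G*g+\nabla S*w,
\end{equation}
and
\begin{equation}\label{eq:Sbound}
|\nabla S*w(x,t)|\le C\int_{t-1}^t\Tail(w(\tau);x,1)\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:parametrix}, $\nabla G\in L^m(\R^{n+1})$ if $1-\frac1m<\frac{2s-1}{n+2s}$. Moreover,
\begin{equation}\label{eq:riesz}
\int_0^1|\nabla G(x,t)|\,dt\le C|x|^{2s-1-n}\one_{B_1}(x),
\end{equation}
which belongs to $L^m(\R^n)$ if $1-\frac1m<\frac{2s-1}n$. Thus (i) is Young's inequality, in either case. To get \eqref{eq:rep}, test the equation with $G(-\,\cdot)*\varphi$, where $\varphi\in C_c^\infty$. Finally, \eqref{eq:Sbound} holds because $\int\nabla S(x,t)\,dx=0$ for each $t$.
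\end{proof}

We also need a comparison principle and a supply of smooth solutions. For $\nu>0$ we write
\[
\cN_\nu w=\partial_tw+\nu Lw+|\nabla w|^\gamma .
\]
Inequalities for $\cN_\nu w$ are understood in distributions.

\begin{lemma}\label{lem:comparison}
Let $B$ be a ball, and let $w_1,w_2\in C(\R^n\times[t_0,t_1])$ grow at most like $\langle x\rangle^b$ for some $b<2s$. Suppose that in $B\times(t_0,t_1)$ their gradients are continuous and $\cN_\nu w_1\le c_1<c_2\le\cN_\nu w_2$ for some constants $c_1,c_2$. If $w_1\le w_2$ for $x\notin B$ and for $t=t_0$, then $w_1\le w_2$ everywhere.
\end{lemma}

\begin{proof}
Otherwise $W=w_1-w_2$ has a positive maximum over $\R^n\times[t_0,t_2]$ for some $t_2<t_1$. Let $W_j$ be its mollification at scale $1/j$. Along a subsequence, $W_j$ attains its maximum over $\R^n\times[t_0+\frac1j,t_2]$ at points $z_j\to z\in B\times(t_0,t_2]$. Since $\nabla W_j(z_j)=0$, we have $\nabla w_1(z)=\nabla w_2(z)$. Therefore $0\le(\partial_t+\nu L)W_j(z_j)\le c_1-c_2+o(1)$, which is impossible.
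\end{proof}

\begin{lemma}\label{lem:cauchy}
Let $\nu>0$, $H\in C^\infty(\R^n)$, and $h_0\in C_b^\infty(\R^n)$. Then $\partial_th+\nu Lh+H(\nabla h)=0$ has a solution $h\in C_b^\infty(\R^n\times[0,1])$ with $h(0)=h_0$.
\end{lemma}

\begin{proof}
The argument is standard; cf.\ \cite{DI06}. By \eqref{eq:heat}, $\|\nabla P_t\|_{L^1}\le Ct^{-1/(2s)}$, which is integrable at $t=0$. Hence Duhamel's formula defines, for short times, a contraction on a ball of functions with values in $C_b^k$, for any $k\ge4$. Each $\partial_eh$ solves a linear equation with bounded drift and no zero order term, so $\|\nabla h(t)\|_{L^\infty}\le\|\nabla h_0\|_{L^\infty}$. Given this bound, the chain rule and interpolation yield $\|H(\nabla h)\|_{C^{k-1}}\le C(k,H,h_0)(1+\|h\|_{C^k})$. By the singular Gr\"onwall inequality, no $C^k$-norm blows up in finite time. Regularity in time follows from the equation.
\end{proof}

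\section{Gradient estimates by the Bernstein technique}\label{sec:bernstein}

\subsection{Smooth solutions}

We use the key estimate of \cite{RTW25} in the following form.

\begin{theorem}[{\cite[Theorem 1.6]{RTW25}}]\label{thm:RTW}
Let $L\in\LL$ and $0\le\eta\in C^{1,1}(\R^n)$. There is $\sigma_0$, depending only on $n,s,\lambda,\Lambda$ and $\|\eta\|_{C^{1,1}}$, such that \eqref{eq:key} holds in $\R^n$ for all $\sigma\ge\sigma_0$, all unit vectors $e$, and all $w\in C_c^\infty(\R^n)$.
\end{theorem}

The auxiliary function in \eqref{eq:key} is not sufficient by itself. Indeed, the drift $\nabla H(\nabla h)$ acts on the cutoff and produces a term of order $|\nabla h|^{\gamma+1}$. We absorb this term by adding a multiple of the solution, with a coefficient proportional to the quantity to be estimated.

\begin{proof}[Proof of Theorem~\ref{thm:bernstein}]
Let $M\ge1$ be the quantity in parentheses in the statement. In this proof constants may depend on $A$.

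\textbf{Step 1:} We truncate. Take $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ in $B_{3/2}$, and set $w=\chi h$. Then $|w|\le M$, and in $B_1\times(-1,0]$
\[
\partial_tw+\nu Lw+H(\nabla w)=g,\qquad g(x,t)=\nu\int_{\R^n}(1-\chi(y))h(y,t)K(x-y)\,dy .
\]
By \eqref{eq:K}, $|g|+|\nabla g|\le CM$ there. Write $\xi=\nabla w$ and $\cP=\partial_t+\nu L+\nabla H(\xi)\cdot\nabla$. Then
\begin{equation}\label{eq:linearized}
\cP(\partial_iw)=\partial_ig,\qquad \cP w=g+\xi\cdot\nabla H(\xi)-H(\xi).
\end{equation}
By \eqref{eq:H}, there is $C_1\ge1$ such that
\begin{equation}\label{eq:Pw}
\frac1{2A}|\xi|^\gamma\le\cP w\le C|\xi|^\gamma\qquad\text{wherever }|\xi|\ge C_1M .
\end{equation}

\textbf{Step 2:} Take $\eta_0\in C_c^\infty(B_1)$ with $0\le\eta_0\le1$ and $\eta_0=1$ in $B_{1/2}$. Let $\sigma=n\sigma_0$, with $\sigma_0$ given by Theorem~\ref{thm:RTW} for $\eta_0$, and define
\[
\eta=(1+t)\eta_0(x),\qquad\psi=\eta^2|\nabla w|^2+\sigma w^2,\qquad m=\max_{\R^n\times[-1,0]}\eta|\nabla w| .
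\]
We sum \eqref{eq:key} for $\eta_0$ over $e=e_1,\dots,e_n$ and multiply by $(1+t)^2\le1$. Adding a nonnegative multiple of the inequality $L(w^2)\le2wLw$, we get
\[
L\psi\le2\eta^2\,\nabla w\cdot L\nabla w+2\sigma wLw .
\]
Together with \eqref{eq:linearized}, this gives in $B_1\times(-1,0]$
\[
\cP\psi\le2\eta^2\,\xi\cdot\nabla g+2\sigma w\,\cP w+2\eta|\xi|^2\big(\partial_t\eta+\nabla H(\xi)\cdot\nabla\eta\big).
\]
We may assume $m\ge M$. Using $\eta|\xi|\le m$, \eqref{eq:H}, and \eqref{eq:Pw}, we obtain
\begin{equation}\label{eq:Ppsi}
\cP\psi\le C_2\,m|\xi|^\gamma\qquad\text{wherever }|\xi|\ge C_1M .
\end{equation}

\textbf{Step 3:} Let $C_3=4AC_2$, and let $z$ be a maximum point of $\Psi=\psi-C_3mw$ in $\R^n\times[-1,0]$. Since $\Psi(z)\ge m^2-C_3mM$, we have
\[
\eta^2|\xi|^2(z)\ge m^2-2C_3mM-\sigma M^2 .
\]
Suppose that $m/M$ exceeds a large constant. Then $\eta|\xi|(z)\ge m/2\ge C_1M$, and in particular $z\in B_1\times(-1,0]$. At $z$ we have $\partial_t\Psi\ge0$, $L\Psi\ge0$, and $\nabla\Psi=0$. By \eqref{eq:Pw} and \eqref{eq:Ppsi},
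\[
0\le\cP\Psi(z)\le(C_2-2C_2)\,m|\xi|^\gamma<0 .
\]
This contradiction shows that $m\le CM$.
\end{proof}

\subsection{Bounded right-hand sides}

A bounded right-hand side cannot be differentiated. However, if it has size $\eps$, the gradient bound remains true down to scale $\eps$. We fix
\[
a=\tfrac12\min\big\{2s-1,\tfrac1{\gamma-1}\big\}.
\]

\begin{lemma}\label{lem:step}
There is $C_0\ge1$ with the following property. Let $\nu\in(0,1]$, $\eps\in(0,\frac12]$, and $\varrho\ge C_0\eps^{-1/a}$. Let $v$ be bounded and uniformly continuous in $\R^n\times[-1,0]$. Suppose that $\nabla v$ is continuous and $|\cN_\nu v|\le\eps$ in $B_\varrho\times(-1,0)$, and that
\begin{equation}\label{eq:growth}
|v(x,t)-v(0,t)|\le1+|x|\qquad\text{in }\R^n\times[-1,0].
\end{equation}
Then $|v(x,t)-v(0,t)|\le C_0(\eps+|x|)$ in $\R^n\times[-\frac12,0]$.
\end{lemma}

\begin{proof}
We may assume $v(0,-1)=0$.

\textbf{Step 1:} We construct barriers. For $b\in\{0,a\}$ let
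\[
Z_b(x,t)=2(2+t)\langle x\rangle^{1+b}+C_1(1+t).
\]
The second differences of $\langle x\rangle^{1+b}$ with increment $y$ are bounded by $C\min\{|y|^2,|y|^{1+b}\}$. Since $1+b<2s$, we get $|LZ_b|\le C$. Also $|\nabla Z_b|^\gamma\le C\langle x\rangle^{b\gamma}$, and $b\gamma<1+b$. Thus, for $C_1$ large, $\partial_tZ_b-|LZ_b|-|\nabla Z_b|^\gamma\ge4$, and so
\begin{equation}\label{eq:barrier}
\cN_\nu Z_b\ge4,\qquad\cN_\nu(-Z_b)\le-4 .
\end{equation}
Note that $Z_a\ge Z_0\ge2\langle x\rangle\ge\frac32+|x|$.

We claim that $|v|\le Z_0$. Set $C_2=Z_0(0,0)+1$, and let $t_*\le0$ be the largest time such that $|v(0,\cdot)|\le C_2$ in $[-1,t_*]$. If $C_0\ge C_2+1$, then \eqref{eq:growth} gives $|v|\le2|x|\le Z_0$ for $|x|\ge\varrho$ and $t\le t_*$. By Lemma~\ref{lem:comparison}, $|v|\le Z_0$ up to time $t_*$. In particular $|v(0,t_*)|\le C_2-1$, which forces $t_*=0$.

\textbf{Step 2:} We construct a smooth solution close to $v$ at $t=-1$. Let $\phi$ be smooth and nondecreasing, with $\phi=0$ in $[0,\frac12]$ and $\phi=1$ in $[1,\infty)$. The Hamiltonian $H(\xi)=\phi(|\xi|/\eps)|\xi|^\gamma$ is smooth and satisfies \eqref{eq:H} with $A=A(\gamma)$. Moreover, $0\le|\xi|^\gamma-H(\xi)\le\eps$.

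Choose $h_0\in C_b^\infty(\R^n)$ with $|h_0-v(\cdot,-1)|\le\eps$, and let $h$ be the solution from Lemma~\ref{lem:cauchy}, shifted in time so that $h(-1)=h_0$. Then $|\cN_\nu h|\le\eps$. Since $h$ is bounded, Lemma~\ref{lem:comparison} in a large ball gives $|h|\le Z_0$. Theorem~\ref{thm:bernstein} now yields
\begin{equation}\label{eq:hLip}
|\nabla h|\le C\qquad\text{in }B_{1/2}\times[-\tfrac12,0].
\end{equation}

\textbf{Step 3:} We compare $v$ and $h$ by a convex combination, as is usual for convex Hamiltonians; see e.g.\ \cite{DL06}. Let $(w,\tilde w)$ be either $(v,h)$ or $(h,v)$, and set $w_1=(1-\eps)w-\eps Z_a$. By convexity and \eqref{eq:barrier},
\[
\cN_\nu w_1\le\eps-4\eps<-\eps\le\cN_\nu\tilde w\qquad\text{in }B_\varrho\times(-1,0).
\]
At $t=-1$ we have $w_1-\tilde w=w-\tilde w-\eps(w+Z_a)\le\eps$. For $|x|\ge\varrho$ we have $w_1-\tilde w\le2Z_0-\eps Z_a\le0$, if $C_0$ is large. Hence $w_1\le\tilde w+\eps$ by Lemma~\ref{lem:comparison}. It follows that $|v-h|\le C\eps$ in $B_1\times[-1,0]$.

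Together with \eqref{eq:hLip}, this proves the lemma for $|x|<\frac12$. For $|x|\ge\frac12$ it follows from \eqref{eq:growth}.
\end{proof}

Each application of Lemma~\ref{lem:step} reduces the scale by a factor $\eps$, and costs only a factor $C_0$ in the slope. This leads to the following quantitative Liouville theorem. We write $\cC_R=B_R\times(-R,0]$.

\begin{proposition}\label{prop:liouville}
For all $\kappa\in(0,1)$ and $\omega>0$ there is $R_0=R_0(\kappa,\omega,n,s,\lambda,\Lambda,\gamma)$ such that the following holds for $R\ge R_0$. Let $v$ be bounded and uniformly continuous in $\R^n\times[-R,0]$, with $\nabla v$ continuous in $\cC_R$. If
\[
|\cN_1v|\le R^{-\kappa}\ \text{ in }\cC_R,\qquad|v(x,t)-v(0,t)|\le R^{1-\kappa}\ \text{ in }\R^n\times[-R,0],
\]
then $|v(x,t)-v(0,t)|\le\omega(1+|x|)$ in $\R^n\times[-5,0]$.
\end{proposition}

\begin{proof}
Fix an integer $m$ with $\kappa m\ge1+\beta\gamma+2/a$, and define $\eps$ by $R=\eps^{-m-2/a}$. Then $\eps\to0$ as $R\to\infty$, and
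\begin{equation}\label{eq:powers}
R^{-\kappa}\le\eps^{1+\beta\gamma},\qquad R^{1-\kappa}\le\eps^{\beta-m}.
\end{equation}
For $k=0,\dots,m$ set $\rho_k=\eps^{k-m}$, $\ell_k=C_0^k\eps^\beta$, and $\tau_k=\rho_k\ell_k^{1-\gamma}$. We claim that
\begin{equation}\label{eq:induction}
|v(x,t)-v(0,t)|\le\ell_k(\rho_k+|x|)\qquad\text{in }\R^n\times[-\tau_k,0].
\end{equation}
For $k=0$ this follows from \eqref{eq:powers}, because $\tau_0=\eps^{-m-(2s-1)}\le R$.

Assume \eqref{eq:induction} for some $k\le m-1$. The function $v_k(x,t)=v(\rho_kx,\tau_kt)/(\ell_k\rho_k)$ satisfies \eqref{eq:growth}, and
\[
|\cN_{\nu_k}v_k|\le R^{-\kappa}\ell_k^{-\gamma}\le\eps\quad\text{in }B_{R/\rho_k}\times(-1,0),\qquad\text{where }\nu_k=\rho_k^{1-2s}\ell_k^{1-\gamma}.
\]
Since $\rho_k\ge1/\eps$ and $\ell_k\ge\eps^\beta$, we have $\nu_k\le1$. Also $R/\rho_k\ge\eps^{-2/a}\ge C_0\eps^{-1/a}$ for $R$ large. As $\tau_{k+1}\le\tau_k/2$, Lemma~\ref{lem:step} gives \eqref{eq:induction} for $k+1$.

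Finally, $\rho_m=1$, while $\ell_m=C_0^m\eps^\beta\to0$ and $\tau_m\to\infty$ as $R\to\infty$.
\end{proof}

\section{Application to equations with unbounded data}\label{sec:par}

In this section we prove Theorems~\ref{thm:par} and~\ref{thm:par-int}. Propositions~\ref{prop:double} and~\ref{prop:local} hold in both the parabolic and the stationary case, under the respective condition \eqref{eq:subcritical}.

\subsection{Doubling the scale}

Below, $\one$ denotes the indicator function of $\cC_R$ in the parabolic case, and of $B_R\times\R$ in the stationary case.

\begin{proposition}\label{prop:double}
There is $\eps_0\in(0,1)$, and for every $\kappa\in(0,1)$ there is $R_1(\kappa)$, both depending also on $n,s,\lambda,\Lambda,\gamma,q$, such that the following holds. Let $R\ge R_1$, and let $u$ be a solution to \eqref{eq:P} in $\cC_R$ with
\begin{itemize}
\item[(a)] $\ul{\one\nabla u}_p\le\eps_0$,
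\item[(b)] $\ul{\one f}_q\le R^{-\kappa}$,
\item[(c)] $\Tail(u(t);0,R)\le R^{1-2s-\kappa}$ for a.e.\ $t\in(-R,0)$.
\end{itemize}
Then $\|\nabla u\|_{p,Q_2}\le2^{-\beta}\eps_0$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} We construct the corrector. By \eqref{eq:subcritical} and Lemma~\ref{lem:linear}(i),
\begin{equation}\label{eq:uloc}
\ul{\nabla G*E}_p\le C\ul{E}_q .
\end{equation}
Consider the map
\[
\mathcal TE=\one\,\big(f-|\nabla u|^\gamma+|\nabla u-\nabla G*E|^\gamma\big),
\]
which in the stationary case acts on time-independent functions. If $\ul{E_1}_q,\ul{E_2}_q\le\eps_0$, then (a), \eqref{eq:uloc}, and H\"older's inequality give
\[
\ul{\mathcal TE_1-\mathcal TE_2}_q\le C\eps_0^{\gamma-1}\ul{E_1-E_2}_q\le\tfrac12\ul{E_1-E_2}_q
\]
for $\eps_0$ small. Moreover, $\mathcal T0=\one f$. Hence, once $2R^{-\kappa}\le\eps_0$, the map has a fixed point $E$ with $\ul E_q\le2R^{-\kappa}$.

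Set $v=u-G*E$ and $F=S*E$. Since $(\partial_t+L)(G*E)=E-F$ and $E=\mathcal TE$, we obtain
\begin{equation}\label{eq:v}
\partial_tv+Lv+|\nabla v|^\gamma=F\quad\text{in }\cC_R,\qquad|F|\le CR^{-\kappa},\qquad\ul{\one\nabla v}_p\le C .
\end{equation}
From $\int G(x,t)\,dx\le1$ we also get
\begin{equation}\label{eq:u-v}
\|u(t)-v(t)\|_{L^1(B_1(x))}\le CR^{-\kappa}\qquad\text{for all $x$ and a.e.\ $t$}.
\end{equation}
In particular, (c) implies
\begin{equation}\label{eq:vtail}
\Tail(v(t);0,R)\le CR^{1-2s-\kappa}.
\end{equation}

\textbf{Step 2:} We claim that $v$ and $\nabla v$ are continuous in $\overline{\cC_{R/2}}$, and that $|\nabla v|\le C$ there.

Let $(x,t)\in\cC_{3R/4}$, and choose $J$ with $2^J\in(R/8,R/4]$. By \eqref{eq:Sbound}, Lemma~\ref{lem:tail}, \eqref{eq:v}, and \eqref{eq:vtail},
\[
|\nabla S*v(x,t)|\le C\sum_{j=0}^J2^{j(1-2s)}\int_{t-1}^t\fint_{B_{2^j}(x)}|\nabla v|+C\le C .
\]
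Let $2\delta=\frac{2s-1}N-\frac{\gamma-1}p>0$. If $p\le p_1\le p_2\le\infty$ and $\frac1{p_1}-\frac1{p_2}\le\delta$, then $\frac\gamma{p_1}-\frac1{p_2}<\frac{2s-1}N$. Hence Lemma~\ref{lem:linear}, with $g=F-|\nabla v|^\gamma$, yields
\[
\|\nabla v\|_{p_2,Q_1(z)}\le C\big(1+\|\nabla v\|_{p_1,Q_2(z)}^\gamma\big)\qquad\text{if }Q_1(z)\subset\cC_{3R/4}.
\]
Starting from $p_1=p$, we reach $p_2=\infty$ in a bounded number of steps. Each step loses a layer of bounded width at the side and the bottom of the cylinder. Thus $|\nabla v|\le C$ in $\cC_{2R/3}$ for $R$ large.

All the convolutions in \eqref{eq:rep} are now continuous in $\overline{\cC_{R/2}}$. Those with $G$ and $\nabla G$ are convolutions of an integrable function with a bounded one. For those with $S$ and $\nabla S$, we use the continuity of translations in $L^1(\R;L^1_s)$. This proves the claim.

\textbf{Step 3:} We apply the Liouville theorem. By \eqref{eq:vtail}, for a.e.\ $t\in(-R/2,0)$ there is $c(t)$ with
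\[
\int_{\R^n}\frac{|v(y,t)-c(t)|}{(R+|y|)^{n+2s}}\,dy\le CR^{1-2s-\kappa},\qquad\text{and so}\qquad\fint_{B_{R/2}}|v(t)-c(t)|\le CR^{1-\kappa}.
\]
Let $d=\sup_{B_{R/2}}|v(t)-c(t)|$. By the Lipschitz bound, $d\min\{1,d/R\}^n\le CR^{1-\kappa}$. Hence $d\le CR^{1-\kappa_1}$, where $\kappa_1=\kappa/(n+1)$. It follows that
\begin{equation}\label{eq:vosc}
\sup_{x\in B_{R/2}}|v(x,t)-v(0,t)|\le CR^{1-\kappa_1},\qquad\int_{\R^n}\frac{|v(y,t)-v(0,t)|}{(R+|y|)^{n+2s}}\,dy\le CR^{-\kappa_1}.
\end{equation}
Take $\chi\in C_c^\infty(B_{R/2})$ with $0\le\chi\le1$ and $\chi=1$ in $B_{R/4}$, and set
\[
\tilde v(x,t)=v(0,t)+\chi(x)\big(v(x,t)-v(0,t)\big).
\]
By \eqref{eq:v} and \eqref{eq:vosc}, $|\cN_1\tilde v|\le CR^{-\kappa_1}$ in $\cC_{R/8}$. Given $\omega>0$, for $R$ large we may therefore apply Proposition~\ref{prop:liouville} to $\tilde v$, with $R/8$ and $\kappa_1/2$ in place of $R$ and $\kappa$. We get $|v(x,t)-v(0,t)|\le\omega(1+|x|)$ in $B_{R/4}\times[-5,0]$. Together with \eqref{eq:vosc} and \eqref{eq:u-v}, this gives
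\begin{equation}\label{eq:smalltail}
\Tail(u(t);0,1)\le C\omega+CR^{-\kappa_1}\qquad\text{for a.e.\ }t\in(-5,0).
\end{equation}

\textbf{Step 4:} We apply \eqref{eq:rep} to $u$. By \eqref{eq:uloc}, (a), (b), \eqref{eq:Sbound}, and \eqref{eq:smalltail},
\[
\|\nabla u\|_{p,Q_2}\le C\big(\eps_0^\gamma+\omega+R^{-\kappa_1}\big),
\]
with $C$ independent of $\eps_0$, $\kappa$, and $\omega$. Since $\gamma>1$, the right-hand side is at most $2^{-\beta}\eps_0$ if we choose first $\eps_0$ small, then $\omega$ small, and then $R_1$ large.
\end{proof}

\subsection{Interior estimates}

We define the scale-invariant quantity
\[
\mathcal A(z,r)=r^\beta\|\nabla u\|_{p,Q_r(z)} .
\]
By \eqref{eq:subcritical} we have $\beta>N/p$. Since $\nabla u$ is locally in $L^p$, it follows that
\begin{equation}\label{eq:Azero}
\mathcal A(z,r)\to0\quad\text{as }r\to0,
\end{equation}
uniformly for $z$ away from the parabolic boundary. The rate will play no role.

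\begin{proposition}\label{prop:local}
Let $u$ be a solution to \eqref{eq:P} in $Q_1$, and set $M=1+\|f\|_{L^q(Q_1)}+\|u\|_{L^\infty((-1,0);L^1_s)}$. Then $\|\nabla u\|_{L^p(Q_{1/2})}\le CM^\theta$, where $\theta=\theta(n,s,\gamma,q)$.
\end{proposition}

\begin{proof}
Set
\[
\mu=\min\Big\{\frac12,\frac\beta{2(n+1)}\Big\},\qquad3\kappa=\min\Big\{1,\frac\beta2,\beta\gamma-\frac Nq\Big\},\qquad r_0=c_0M^{-1/\kappa},
\]
where $c_0>0$ is small. We claim that, for $r\le r_0$ and $z_0=(x_0,t_0)\in Q_{3/4}$,
\begin{equation}\label{eq:implication}
\mathcal A(\cdot,r)\le\eps_0\ \text{ in }Q_{2r^\mu}(z_0)\qquad\Longrightarrow\qquad\mathcal A(z_0,2r)\le\eps_0 .
\end{equation}
To see this, we apply Proposition~\ref{prop:double} to the rescaling $u_r$ from \eqref{eq:scaling}, with $R=r^{\mu-1}\ge R_1$. If a unit cylinder meets $\cC_R$, the intersection lies in some $Q_1(z)$ with $z\in Q_{2R}$. Hence (a) follows from the assumption in \eqref{eq:implication}. Moreover,
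\begin{equation}\label{eq:fr}
\ul{\one f_r}_q\le CMr^{\beta\gamma-N/q}\le CMr^{3\kappa},
\end{equation}
and
\[
R^{2s-1}\Tail(u_r(t);0,R)\le CR^{2s-1}\,r^{\beta\gamma}\,r^{-\mu(n+2s)}M=CMr^{\beta-\mu(n+1)}\le CMr^{3\kappa}.
\]
For $c_0$ small, $CMr^{3\kappa}\le r^{2\kappa}\le R^{-\kappa}$. Thus (b) and (c) hold, and \eqref{eq:implication} follows.

Now let $r_k=2^{-k}r_0$ and $\rho_k=\frac12+2\sum_{j=1}^kr_j^\mu$. For $c_0$ small, $\rho_k\le\frac34$ for all $k$. By \eqref{eq:Azero}, the bound $\mathcal A(\cdot,r_k)\le\eps_0$ in $Q_{\rho_k}$ holds for some large $k$. By \eqref{eq:implication}, it passes from $k$ to $k-1$. Hence $\mathcal A(\cdot,r_0)\le\eps_0$ in $Q_{1/2}$, and a covering gives $\|\nabla u\|_{L^p(Q_{1/2})}\le Cr_0^{-\beta}=CM^{\beta/\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:par-int}]
Part (i) is the parabolic case of Proposition~\ref{prop:local}. For (ii) we use the same induction. This time we choose $R$ so large that (c) follows from periodicity. Set
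\[
M=1+\|f\|_{L^q(\T^n\times(-1,0))},\qquad\mu=s-\tfrac12,\qquad3\kappa=\min\Big\{\mu,\beta\gamma-\frac Nq\Big\},\qquad r_0=c_0M^{-1/\kappa}.
\]
We claim that, for $r\le r_0$ and $t_0\in(-\frac34,0]$,
\begin{equation}\label{eq:implication2}
\mathcal A(\cdot,r)\le\eps_0\ \text{ in }\R^n\times(t_0-r^\mu,t_0]\qquad\Longrightarrow\qquad\mathcal A(\cdot,2r)\le\eps_0\ \text{ in }\R^n\times\{t_0\}.
\end{equation}
Let $x_0\in\R^n$ and $R=r^{-1-\mu}$, so that $r^{2s}R=r^\mu$ and $r^{2\kappa}\le R^{-\kappa}$. Then $u_r$ satisfies (a) by assumption, and (b) by \eqref{eq:fr}.

To check (c), let $t\in(t_0-r^\mu,t_0)$ and $\bar u(t)=\int_{\T^n}u(t)$. Over $\T^n\times(t-r^{2s},t)$, the average of $|\nabla u|$ is at most $r^{-\beta}$, and the averages of $|\nabla u|^\gamma$ and $|f|$ are at most $r^{-\beta\gamma}$. Duhamel's formula holds for periodic distributional solutions, as one sees from their Fourier coefficients. We apply it from a time $t'\in(t-r^{2s},t)$ and average in $t'$. Since $e^{-tL}$ is a contraction in $L^1(\T^n)$, Poincar\'e's inequality gives, for a.e.\ $t$,
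\[
\|u(t)-\bar u(t)\|_{L^1(\T^n)}\le Cr^{-\beta}+Cr^{2s-\beta\gamma}\le Cr^{-\beta}.
\]
As $rR=r^{-\mu}\ge1$, periodicity yields $\Tail(u(t);x_0,rR)\le C(rR)^{-2s}r^{-\beta}$. Consequently, for a.e.\ $\tau\in(-R,0)$,
\[
R^{2s-1}\Tail(u_r(\tau);0,R)\le CR^{2s-1}r^{\beta\gamma-\beta}(rR)^{-2s}=Cr^\mu\le R^{-\kappa}.
\]
Proposition~\ref{prop:double} now gives \eqref{eq:implication2}.

We conclude as before, with $Q_{\rho_k}$ replaced by $\R^n\times(-\frac12-\sum_{j=1}^kr_j^\mu,\,0]$.
\end{proof}

\subsection{The Cauchy problem}

\begin{proof}[Proof of Theorem~\ref{thm:par}]
Let $u_0=u(0)$, and extend $u$ to $t<0$ by $u(t)=e^{-|t|L}u_0$. For $t<0$ we have $(\partial_t+L)u=2Lu$. Since the semigroup is contractive, Lemma~\ref{lem:linear} yields
\[
\|Lu\|_{L^q(\T^n\times(-4,0))}+\|\nabla u\|_{L^p(\T^n\times(-1,0))}\le C\|u_0\|_{X_q}.
\]
The extension is continuous in time with values in $L^1(\T^n)$. Hence it solves \eqref{eq:P} in $\T^n\times(-1,1)$, with right-hand side $2Lu+|\nabla u|^\gamma$ for $t<0$. Theorem~\ref{thm:par-int}(ii), applied on the time intervals $(-\frac12,\frac12)$ and $(0,1)$, gives the desired bound for $|\nabla u|^\gamma$, and therefore for $g=f-|\nabla u|^\gamma$.

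It remains to separate $\partial_tu$ from $Lu$. By Lamberton's theorem \cite{Lam87}, a self-adjoint semigroup on $L^2$ which is contractive on $L^1$ and $L^\infty$ has maximal $L^q$-regularity for $1<q<\infty$. That is, $w(t)=\int_0^te^{-(t-\tau)L}g(\tau)\,d\tau$ satisfies
\[
\|\partial_tw\|_{L^q(D)}+\|Lw\|_{L^q(D)}\le C\|g\|_{L^q(D)} .
\]
Since $u=e^{-tL}u_0+w$ in $D$, the theorem follows.
\end{proof}

\section{Pointwise estimates for stationary equations}\label{sec:ell}

For stationary equations, the tail in Proposition~\ref{prop:local} can be controlled by testing the equation. Scaling then turns that estimate into a linear one.

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Let $x$ be a Lebesgue point of $\nabla u$ at which the bracket in \eqref{eq:pointwise} is finite. Under \eqref{eq:scaling}, with $R$ replaced by $R/r$, every term in \eqref{eq:pointwise} is multiplied by $r^{\beta\gamma}$. We may thus assume that $x=0$ and that the bracket equals $16^{-\beta\gamma}$. Then
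\begin{equation}\label{eq:normalized}
R\ge16,\qquad\Tail(u;0,R)\le1,\qquad\|f\|_{q,B_\rho}\le1\quad\text{for }0<\rho\le R,
\end{equation}
and we have to show that $|\nabla u(0)|\le C$.

\textbf{Step 1:} We bound the tail at scale one. Let $m=\sup_{1\le\rho\le R/2}\fint_{B_\rho}|\nabla u|<\infty$. For $1\le\rho\le R/2$, Lemma~\ref{lem:tail} with $2^J\rho\in(R/4,R/2]$ gives
\begin{equation}\label{eq:tailm}
\Tail(u;0,\rho)\le C(m+1).
\end{equation}
Let $\chi\in C_c^\infty(B_2)$ satisfy $0\le\chi\le1$ and $\chi=1$ in $B_1$, and set $\chi_\rho=\chi(\cdot/\rho)$. Then $\int L\chi_\rho=0$ and $|L\chi_\rho(y)|\le C\rho^n(\rho+|y|)^{-n-2s}$. Testing \eqref{eq:E} with $\chi_\rho$, we obtain
\[
\Big(\fint_{B_\rho}|\nabla u|\Big)^\gamma\le\fint_{B_\rho}|\nabla u|^\gamma\le C\fint_{B_{2\rho}}|f|+C\Tail(u;0,\rho)\le C(m+1).
\]
Hence $m^\gamma\le C(m+1)$, and so $m\le C$. By \eqref{eq:tailm}, after subtracting a constant from $u$ we have $\|u\|_{L^1_s}\le C$.

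\textbf{Step 2:} We apply the stationary case of Proposition~\ref{prop:local} in finitely many balls $B_1(y)$ with $y\in B_2$. This yields
\begin{equation}\label{eq:Lp}
\|\nabla u\|_{L^p(B_2)}\le C .
\end{equation}

\textbf{Step 3:} We pass to smaller scales. By \eqref{eq:rep}, \eqref{eq:Sbound}, and \eqref{eq:riesz},
\[
|\nabla u(y)|\le C+C\int_{B_2}\frac{|f(y')|+|\nabla u(y')|^\gamma}{|y-y'|^{n+1-2s}}\,dy'\qquad\text{for a.e.\ }y\in B_1 .
\]
Let $b_j=\|\nabla u\|_{p,B_{2^{-j}}}$ for $j\ge-1$. Given $k\ge0$ and $y\in B_{2^{-k}}$, we split $B_2$ into the ball $B_{2^{1-k}}$ and the annuli $B_{2^{-j}}\setminus B_{2^{-j-1}}$ with $-1\le j\le k-2$. On the ball we use Young's inequality from $L^q$ to $L^p$, which is allowed by \eqref{eq:subcritical}. On the annuli we use $|y-y'|\ge2^{-j-2}$. In view of \eqref{eq:normalized}, we get
\[
b_k\le C+C\sum_{j=-1}^{k-1}2^{-j(2s-1)}\big(1+b_j^\gamma\big).
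\]
By \eqref{eq:Lp}, $b_j^{\gamma-1}\le C2^{jn(\gamma-1)/p}$. Therefore
\[
b_k\le C+C\sum_{j=-1}^{k-1}2^{-j\delta}b_j,\qquad\text{where }\delta=2s-1-\frac{n(\gamma-1)}p>0 .
\]
The discrete Gr\"onwall inequality gives $b_k\le C$ for all $k$. Letting $k\to\infty$, we conclude that $|\nabla u(0)|\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
Fix $q_0$ with $\max\{1,\qe\}<q_0<q$. We apply Theorem~\ref{thm:pointwise} with exponent $q_0$ and let $R\to\infty$. The last term in \eqref{eq:pointwise} tends to zero by dominated convergence. Hence
\[
|\nabla u|^\gamma\le C\,\big(\mathcal M|f|^{q_0}\big)^{1/q_0}\qquad\text{a.e.\ in }\R^n,
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Since $\mathcal M$ is bounded on $L^{q/q_0}(\R^n)$ and on $L^{q/q_0}(\T^n)$, this gives the bound for $|\nabla u|^\gamma$. The bound for $Lu$ follows from the equation.
\end{proof}

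\begin{remark}
Being linear, Theorem~\ref{thm:ell} is stable under perturbations of the Hamiltonian. Suppose that $\big|H(x,\xi)-|\xi|^\gamma\big|\le\delta|\xi|^\gamma+C_H$, with $\delta=\delta(n,s,\lambda,\Lambda,\gamma,q)$ small. By absorption, periodic solutions to $Lu+H(x,\nabla u)=f$ satisfy the same estimate, with $\|f\|_{L^q}+C_H$ on the right-hand side.
\end{remark}

\section{Optimality of the exponents}\label{sec:sharp}

The stationary counterexample is an adaptation of the one given for the Laplacian in \cite{CG21a}. The parabolic one is built on the classical non-uniqueness of almost everywhere solutions to first order equations.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(i) Let $\alpha=1-\beta$. The condition $\qe>1$ means that $2s-n<\alpha<1$. The classical formula for the fractional Laplacian of a power gives, for $x\ne0$,
\[
(-\Delta)^s\,\frac{|x|^\alpha-1}\alpha=-k\,|x|^{\alpha-2s},\qquad k=2^{2s-1}\frac{\Gamma(\frac{n+\alpha}2)\,\Gamma(s-\frac\alpha2)}{\Gamma(1-\frac\alpha2)\,\Gamma(\frac{n+\alpha}2-s)}>0 .
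\]
If $\alpha=0$, the quotient on the left is read as $\log|x|$. Since $\alpha-2s=-\beta\gamma$, the function
\begin{equation}\label{eq:singular}
U(x)=k^{\frac1{\gamma-1}}\,\frac{|x|^\alpha-1}\alpha
\end{equation}
solves $(-\Delta)^sU+|\nabla U|^\gamma=0$ away from the origin, and also in $\mathcal D'(\R^n)$ because $\beta\gamma<n$.

Let $V\in C^\infty(\R^n)$ agree with $U$ outside $B_1$. The function $F=(-\Delta)^sV+|\nabla V|^\gamma$ is continuous, and outside $B_2$ it equals $(-\Delta)^s(V-U)=O(|x|^{-n-2s})$. Thus $F\in L^q(\R^n)$. The functions $V_\eps=\eps^\alpha V(\cdot/\eps)+U(\eps e_1)$ agree with $U$ outside $B_\eps$ and are bounded in $L^1_s$.

Take $\chi\in C_c^\infty(B_{1/2})$ with $\chi=1$ in $B_{1/4}$, and for $\eps<\frac1{16}$ let $u_\eps$ be the periodic extension of $\chi V_\eps$. The corresponding right-hand side $f_\eps$ equals $\eps^{-\beta\gamma}F(\cdot/\eps)+O(1)$ in $B_{1/8}$, and is $O(1)$ in the rest of the period cell. As $\beta\gamma q=n$,
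\[
\|f_\eps\|_{L^q(\T^n)}\le C,\qquad\int_{\T^n}|\nabla u_\eps|^{\gamma q}\ge c\int_{B_{1/4}\setminus B_\eps}|x|^{-n}\,dx\to\infty .
\]

(ii), (iii) The Lipschitz function $w_0(x,t)=\min\{0,|x|-t\}$ vanishes for $t\le0$ and satisfies $\partial_tw_0+|\nabla w_0|^\gamma=0$ almost everywhere. Given $\delta>0$, a sufficiently fine mollification $w$ of $w_0$ vanishes for $t\le-1$, is supported in $B_3$ for $t\le1$, and satisfies
\[
\big\|\partial_tw+|\nabla w|^\gamma\big\|_{L^q(\R^n\times(-1,1))}\le\delta,\qquad\big\||\nabla w|^\gamma\big\|_{L^q(\R^n\times(-1,1))}\ge c .
\]
For $\nu\in(0,1)$ and $\rho\in(0,\frac18]$, set $\ell=\nu^{-\frac1{\gamma-1}}\rho^{-\beta}$ and $\tau=\rho\ell^{1-\gamma}=\nu\rho^{2s}$. Define
\[
u(x,t)=\ell\rho\sum_{j\in\Z^n}w\Big(\frac{x-j}\rho,\,1+\frac{t-1}\tau\Big),\qquad0\le t\le1 .
\]
Then $u$ is smooth and periodic, and $u(0)=0$. Let $f=\cN_1u$, $D=\T^n\times(0,1)$, and
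\[
Y=\ell^\gamma(\rho^n\tau)^{1/q}=\nu^{\frac1q-\gamma'}\rho^{\frac{n+2s}q-\beta\gamma}.
\]
Every operator in $\LL$ satisfies $|Lw|\le C_\delta\langle x\rangle^{-n-2s}$ for $t\le1$. Hence, by scaling, for all $\nu$ small depending on $\delta$,
\[
\|f\|_{L^q(D)}\le(\delta+C_\delta\nu)Y\le2\delta Y,\qquad\big\||\nabla u|^\gamma\big\|_{L^q(D)}\ge cY .
\]
Take $\rho=\frac18$, and $\nu$ so small that also $Y\ge1/\delta$. Since $\delta$ is arbitrary, this proves (iii). If $q<\qp$, then $Y\to0$ as $\rho\to0$, so we can decrease $\rho$ until $Y=1/\delta$. Then $\|f\|_{L^q(D)}\le2$ and $\||\nabla u|^\gamma\|_{L^q(D)}\ge c/\delta$, which proves (ii).
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:parametrix}]
Take $\chi\in C_c^\infty(B_1)$ and $\vartheta\in C_c^\infty((-1,1))$ with values in $[0,1]$, such that $\chi=1$ in $B_{1/2}$ and $\vartheta=1$ in $[0,\frac12]$. Set $G(x,t)=\vartheta(t)\chi(x)P_t(x)$ for $t>0$, and $G=0$ for $t\le0$. The bounds for $G$ and $\nabla G$ follow from \eqref{eq:heat}. Moreover, $(\partial_t+L)G=\delta_0-S$, where for $t>0$
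\[
S=-\vartheta'\chi P_t-\vartheta J,\qquad J(x)=L(\chi P_t)(x)-\chi(x)LP_t(x)=\mathrm{p.v.}\int\big(\chi(x)-\chi(y)\big)P_t(y)K(x-y)\,dy .
\]
The term $\vartheta'\chi P_t$ obeys the required bounds, because $\vartheta'(t)=0$ for $t\in[0,\frac12]$.

To estimate $J$ for $0<t<1$, we use a radial cutoff to write $K=K_1+K_2$, where $K_1$ is even and supported in $B_{1/8}$, and $|K_2|+|\nabla K_2|\le C\langle x\rangle^{-n-2s}$. Accordingly, $J=J_1+J_2$. Since $J_2=\chi\,(K_2*P_t)-K_2*(\chi P_t)$ and $\int P_t=1$, we have $|J_2|+|\nabla J_2|\le C\langle x\rangle^{-n-2s}$.

The function $J_1$ vanishes unless $\frac38\le|x|\le\frac98$. Denoting by $L_1$ the operator with kernel $K_1$, we have
\[
J_1(x)=P_t(x)L_1\chi(x)+\int_{B_{1/8}}\big(\chi(x)-\chi(x+y)\big)\big(P_t(x+y)-P_t(x)\big)K_1(y)\,dy .
\]
Outside $B_{1/4}$, \eqref{eq:heat} gives $P_t\le C$, $|\nabla P_t|\le Ct^{1-\frac1{2s}}\le C$, and $|D^2P_t|\le Ct^{1-\frac1s}$. Differentiating in $x$, we obtain
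\[
|J_1|+|\nabla J_1|\le C+C\int_{\R^n}\min\big\{t^{1-\frac1{2s}},\,|y|\,t^{1-\frac1s}\big\}\,|y|^{1-n-2s}\,dy .
\]
The substitution $y=t^{1/(2s)}y'$ shows that the last integral does not depend on $t$. It is finite because $\frac12<s<1$.
\end{proof}

\end{document}
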